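\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Hl}{\{H_\lambda\}_{\lambda\in\Lambda}}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\Mk}{\mathcal M}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title{A short proof of the SQ-universality of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Arzhantseva, Minasyan and Osin proved that every finitely generated
group is a peripheral subgroup of some quotient of any given
non-elementary properly relatively hyperbolic group. We give a short
direct proof, which quotes no small cancellation or Dehn filling
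theorem. Its main tool is a counting function of Epstein--Fujiwara
type.
\end{abstract}

\section{Introduction}

Relatively hyperbolic groups were introduced by Gromov \cite{Gro}, and
their theory was developed by Farb, Bowditch, Osin and others
\cite{Farb,Bow,RHG}. They include hyperbolic groups, free products and
geometrically finite Kleinian groups. One feature that they share with
free groups is an abundance of quotients.

A group is {\it SQ-universal} if each countable group is a subgroup of
one of its quotients. Higman, Neumann and Neumann \cite{HNN}
established this property for non-abelian free groups, and Olshanskii
\cite{Ols95} and Delzant \cite{Del} for non-elementary hyperbolic
groups. The relative case was settled by Arzhantseva, Minasyan and
Osin \cite{AMO}. The purpose of this paper is to give a simpler proof
of their theorem.

As usual, {\it elementary} means virtually cyclic. A group is {\it
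properly} hyperbolic relative to a collection of subgroups if it is
hyperbolic relative to the collection and all these subgroups are
proper. If such a group $G$ is non-elementary, it has a largest finite
normal subgroup $E_G(G)$; this will also come out of the proof. The
group $G$ need not be finitely generated, and the collection may be
infinite.

\begin{thm}[{\cite[Theorem 1.1]{AMO}}]\label{SQ}
Let $G$ be a non-elementary group, properly hyperbolic relative to
$\Hl$, and let $R$ be a finitely generated group. Then there are an
epimorphism $\psi\colon G\to Q$ and an embedding $R\hookrightarrow Q$
such that:
\begin{enumerate}
\item $Q$ is properly hyperbolic relative to
$\{\psi(H_\lambda)\}_{\lambda\in\Lambda}\cup\{R\}$;
\item $H_\lambda\cap\ker\psi=H_\lambda\cap E_G(G)$ for all
$\lambda\in\Lambda$.
\end{enumerate}
\end{thm}

Countable groups embed in $2$-generator groups \cite{HNN}, so the
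theorem has the following consequence.

\begin{cor}
Non-elementary properly relatively hyperbolic groups are SQ-universal.
\end{cor}

The second theorem of \cite{AMO} follows from the same construction.

\begin{thm}[{\cite[Theorem 1.4]{AMO}}]\label{common}
Let $G_1$ and $G_2$ be finitely generated, non-elementary and properly
relatively hyperbolic. By imposing finitely many relations on
$G_1\ast G_2$ one can obtain a non-elementary properly relatively
hyperbolic group onto which both $G_1$ and $G_2$ surject.
\end{thm}

The earlier approaches to SQ-universality in this setting first find a
special subgroup and then apply a general theorem on quotients. In
\cite{AMO}, an analysis of maximal elementary subgroups shows that,
once $E_G(G)$ is factored out, $G$ is a {\it suitable} subgroup of
$G\ast R$. The quotient is then supplied by \cite[Theorem 2.4]{SCT},
whose proof takes five sections of that paper and builds on
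Olshanskii's contiguity diagrams \cite{Ols93}. Hull \cite{Hull}
extended this theory to acylindrically hyperbolic groups. Dahmani,
Guirardel and Osin \cite{DGO} prove SQ-universality for that larger
class by constructing a virtually free hyperbolically embedded
subgroup and applying a generalization of the Dehn filling theorem of
\cite{Fill,GM}.

We need neither a special subgroup nor any of these theorems. The
relators are written down directly from one infinite peripheral
subgroup (Proposition \ref{words}). Each of them contains many
subwords, called markers, that determine its position in the Cayley
graph. To control the quotient (Proposition \ref{quot}), we cut a
minimal diagram open into a geodesic polygon and give paths a discount
for running along the markers of that polygon. By minimality, no side
can be traversed backwards at a discount. By hyperbolicity, the
difference between backward and forward costs is additive up to a
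bounded error. Summing over the sides bounds the number of relators in
the diagram linearly, and this yields both injectivity and relative
hyperbolicity.

If some $H_\lambda$ is infinite, the only geometric results we quote
are the hyperbolicity of the relative Cayley graph and the stability
of quasi-geodesics. If all $H_\lambda$ are finite, we also use the
standard facts that an elementary subgroup can be added to the
peripheral collection and removed again (Lemma \ref{elem}).

Several ideas are borrowed. Passing to $G\ast R$ and equating the
generators of $R$ with elements of $G$ is the plan of \cite{AMO,SCT},
and relators made of widely different peripheral letters are used in
\cite{SCT}. Cutting a diagram along a shortest system of arcs is a
technique of Olshanskii and Osin; see \cite{Fill}. The discounted
length is due to Epstein and Fujiwara \cite{EF,Fuj}, following Brooks
\cite{Bro}, and estimating the complexity of a surface by such a
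function is familiar from the study of commutator length \cite{Bav}.
What appears to be new is the use of this function, built from the
markers of a single diagram, in place of contiguity diagrams and the
Greendlinger lemma.

\section{Relatively hyperbolic groups}

We work with the isoperimetric definition from \cite{RHG}. Let $\Hl$
be a collection of subgroups of $G$, called {\it peripheral}, and let
$X$ be a finite set of letters representing elements of $G$. Words in
the alphabet
$$\A=X^{\pm1}\sqcup\bigsqcup_{\lambda\in\Lambda}(H_\lambda\setminus\{1\})$$
represent elements of $F=F(X)\ast(\ast_{\lambda\in\Lambda}H_\lambda)$,
and hence of $G$. Different letters may represent the same element of
$G$. The length of a word $w$ is denoted by $\|w\|$.

\begin{defn}
The group $G$ is {\it hyperbolic relative to} $\Hl$ if, for some $X$,
the map $F\to G$ is onto and there are a finite set $\mathcal R$ of
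words trivial in $G$ and a constant $\kappa\ge1$ with the following
property. Every word $w$ trivial in $G$ is equal in $F$ to a product
of at most $\kappa\|w\|$ conjugates of words from $\mathcal R^{\pm1}$.
The least number of conjugates needed is the {\it area} of $w$.
\end{defn}

We may add finitely many letters to $X$, together with relators that
express them in the old letters. Also, a free product of two
relatively hyperbolic groups is hyperbolic relative to the union of
the two collections. Indeed, a non-empty word that is trivial in the
free product has a non-empty subword that is written in the alphabet
of one factor and is trivial there; delete it and use induction. Any
group $R$ is hyperbolic relative to $\{R\}$, with
$X=\mathcal R=\emptyset$.

Let $\Gamma$ be the Cayley graph of $G$ with respect to $\A$, let $d$
be its metric, and put $|g|=d(1,g)$. Paths are edge paths, and
distances are measured between vertices. A path $p$ has origin $p_-$,
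terminus $p_+$ and length $l(p)$. We call $p$ a {\it quasi-geodesic}
if $l(q)\le 2d(q_-,q_+)+4$ for all its subpaths $q$. The graph
$\Gamma$ is hyperbolic \cite[Corollary 2.54]{RHG}. By this and the
stability of quasi-geodesics \cite[Theorem III.H.1.7]{BH}, there is an
integer $M\ge2$ such that:
\begin{enumerate}
\item[(H1)] a quasi-geodesic and a geodesic with the same endpoints
lie in the closed $M$-neighborhoods of each other;
\item[(H2)] for each geodesic triangle, some vertex of $\Gamma$ is
within $M$ of all three sides.
\end{enumerate}

Fix a peripheral subgroup $H$. The letters in the copy of
$H\setminus\{1\}$ in $\A$ are {\it $H$-letters}, and the edges they
label are {\it $H$-edges}. An edge {\it belongs} to a coset $gH$ if it
is an $H$-edge with endpoints in $gH$. A path {\it bypasses} $gH$ if
none of its edges belongs to $gH$; it may still visit vertices of
$gH$. Let $\Omega_n$ be the set of elements of $H$ that can be reached
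from $1$ by a path of length at most $n$ bypassing $H$. This set is
symmetric and contains $1$. The next lemma is a weak form of
\cite[Lemma 2.27]{RHG}.

\begin{lem}\label{finite}
The set $\Omega_n$ is finite for every $n$.
\end{lem}

\begin{proof}
For a path $q$, let $\sigma(q)\in\mathbb Z[H]$ be the sum of $e_+-e_-$
over the edges $e$ of $q$ that belong to $H$. Then $\sigma$ is
additive and changes sign when a path is reversed. It vanishes on
cycles labelled by $xx^{-1}$ with $x\in X^{\pm1}$, and on cycles
labelled by letters of a single peripheral subgroup. Hence $\sigma(q)$
depends only on $q_-$ and on the element of $F$ represented by the
label of $q$.

Let $1\ne h\in\Omega_n$. Closing up the corresponding path by an
$H$-edge, we get a cycle $c$ with $l(c)\le n+1$ and $\sigma(c)=1-h$.
Write its label as a product of at most $\kappa(n+1)$ conjugates of
relators. The contributions of the conjugating paths cancel. So $1-h$
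is a sum of boundedly many terms $xu-x$, where $x\in H$ and $u$ lies
in the finite set $S$ of $H$-letters occurring in $\mathcal R^{\pm1}$.
Regard these terms as the edges of a graph with vertex set $H$. The
coefficients of their sum add up to zero on each connected component,
so $1$ and $h$ lie in the same component. Thus $h$ is a product of
boundedly many elements of $S$.
\end{proof}

\begin{lem}\label{core}
Suppose that the peripheral subgroup $H$ is infinite and proper, and
let $K=\bigcap_{g\in G}gHg^{-1}$.
\begin{enumerate}
\item[(a)] $H$ has finite intersection with $bHb^{-1}$ for each
$b\notin H$, and with every other peripheral subgroup. In particular,
all peripheral subgroups are proper.
\item[(b)] $K$ is the largest finite normal subgroup of $G$, and
$K=H\cap\bigcap_{b\in B}bHb^{-1}$ for some finite set
$B\subseteq G\setminus H$.
\item[(c)] $G/K$ is hyperbolic relative to the images of the subgroups
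$H_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Add $b$ to $X$. For an $H$-letter $a$, the path from $1$ labelled
by $bab^{-1}$ bypasses $H$. Hence $H\cap bHb^{-1}\subseteq\Omega_3$.
The intersection of $H$ with another peripheral subgroup lies in
$\Omega_1$.

(b) By (a), two of the conjugates of $H$ already have finite
intersection. So $K$ is finite, and finitely many conjugates suffice
to define it. If $b$ lies in a finite normal subgroup of $G$, then $b$
centralizes a subgroup of finite index in $H$, and $b\in H$ by (a).
Thus every finite normal subgroup lies in $H$, and hence in $K$.

(c) Choose a word $v_k$ representing each $k\in K$, and take the
images of these words and of $\mathcal R$ as relators. A word trivial
in $G/K$ lifts, letter by letter, to a word $w$ representing some
$k\in K$. Since $wv_k^{-1}$ is trivial in $G$, the original word has
area at most $\kappa(\|w\|+\|v_k\|)+1$.
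\end{proof}

\section{Quotients by marked words}

In this section and the next, $U$ is a relatively hyperbolic group,
and $\A$, $F$, $\mathcal R$, $\kappa$, $\Gamma$, $M$ refer to $U$. We
put $m=200M$.

\begin{defn}
A finite set $\W$ of geodesic words is {\it marked} if in each of them
$m$ non-overlapping subwords of length at least $10M$, the {\it
markers}, have been specified so that the following holds.
\begin{enumerate}
\item[$(\ast)$] If $p$ and $p'$ are paths in $\Gamma$ with labels in
$\W$, and a marker of $p$ lies in the $M$-neighborhood of $p'$, then
$p=p'$.
\end{enumerate}
\end{defn}

Our goal in this section is the following statement.

\begin{prop}\label{quot}
Let $N$ be the normal closure in $U$ of a marked set $\W$. Then the
map $U\to U/N$ is injective on the ball $\{g\in U:|g|\le1\}$, and
$U/N$ is hyperbolic relative to the images of the peripheral
subgroups.
\end{prop}

The proof rests on two lemmas. For the first, let $\Mk$ be any set of
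oriented paths in $\Gamma$, each of length at least $2$. Define
$\cost(q)$ to be $l(q)$ minus the largest number of non-overlapping
subpaths of $q$ that are members of $\Mk$. Then
$l(q)/2\le\cost(q)\le l(q)$ and
\begin{equation}\label{cut}
\cost(q_1q_2)\le\cost(q_1)+\cost(q_2)\le\cost(q_1q_2)+1.
\end{equation}
Let $\rho(x,y)$ be the least cost of a path from $x$ to $y$, and call
a path attaining it {\it optimal}. The function $\rho$ satisfies the
triangle inequality and $0\le\rho\le d$, but it need not be symmetric.
Put
$$f(x,y)=\rho(y,x)-\rho(x,y).$$
The next lemma is \cite[Lemma 3.3 and Proposition 3.10]{Fuj}, with an
arbitrary set $\Mk$ in place of an orbit.

\begin{lem}\label{additive}
Optimal paths are quasi-geodesics, and for all $x,y,z\in U$,
$$|f(x,y)+f(y,z)-f(x,z)|\le15M.$$
\end{lem}

\begin{proof}
Let $q$ be a subpath of an optimal path. Replacing $q$ by a geodesic
cannot lower the total cost, so \eqref{cut} gives
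$l(q)/2\le\cost(q)\le d(q_-,q_+)+2$.

Let $o$ be the vertex given by (H2) for a triangle with vertices
$x,y,z$. By (H1), an optimal path from $x$ to $y$ has a vertex within
$2M$ of $o$. Cutting the path there, we obtain
$$0\le\rho(x,o)+\rho(o,y)-\rho(x,y)\le4M+1\le5M.$$
The same holds with $x$ and $y$ interchanged, so $f(x,y)$ differs from
$f(x,o)-f(y,o)$ by at most $5M$. Combine this with the same estimates
for $f(y,z)$ and $f(x,z)$.
\end{proof}

Now fix a marked set $\W$ and an upper bound $L$ for the lengths of
its words. A {\it cactus} is a finite connected plane graph whose
oriented edges are labelled by letters of $\A$ (opposite orientations
by inverse letters), such that:
\begin{itemize}
\item the boundary of each bounded face is a simple cycle, called a
{\it cell}, and no two cells share an edge;
\item each cell spells a word of $\W$ when read from a specified
vertex, its {\it root}, in a specified direction.
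\end{itemize}
The {\it contour} is the counterclockwise boundary walk of the outer
face, with a specified starting place; the vertex there is the {\it
base}. The contour traverses each edge of a cell once. The other edges
are {\it bridges} and are traversed twice. The {\it sign} of a cell is
$1$ if its specified direction agrees with that of the contour, and
$-1$ otherwise.

The {\it value} of a cactus is the element of $U$ represented by the
label of its contour. Each $g\in N$ is a product of conjugates of
words from $\W^{\pm1}$, and so is the value of a cactus whose cells
are joined to the base by separate stems. Let $k(g)$ be the least
number of cells in a cactus with value $g$. A tree has value $1$, so
$k(g)\ge1$ for $g\ne1$.

Lift the contour of a cactus with value $g$ to a path $P$ from $1$ to
$g$ in $\Gamma$. Let $e$ be an edge of a cell with word $r$ and sign
$\varepsilon$. The cell, read from its root, has a unique lift $p$ in
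which $e$ is lifted to the same edge as in $P$. We call $p$ the {\it
relator path} of $e$; its label is $r$. If $e$ is erased, the contour
goes around the rest of the cell instead of along $e$. Therefore
\begin{equation}\label{erase}
\text{erasing $e$ gives a cactus with one cell fewer and value }
p_-r^{-\varepsilon}p_-^{-1}g.
\end{equation}
The part of $P$ that precedes $e$ is not affected.

\begin{lem}\label{count}
Let $1\ne g\in N$, and let $\gamma$ be a geodesic from $1$ to $g$.
Then:
\begin{enumerate}
\item[(a)] $|g|\ge3k(g)$;
\item[(b)] $k(hrh^{-1}g)<k(g)$ for some $r\in\W^{\pm1}$ and some $h$
within $M+L$ of $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Among the cacti with value $g$ and $k=k(g)$ cells, choose one with the
fewest edges. Only the base can have degree $1$. Call the base, the
roots and the vertices of degree at least $3$ {\it nodes}. They divide
the cactus into {\it arcs}, each of which lies in a cell or consists
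of bridges. Every arc has a geodesic label. This is clear for an arc
in a cell, and a non-geodesic arc of bridges could be shortened, or
contracted to a point, without changing the value.

If there are $V$ nodes and $A$ arcs, then $V-A=1-k$, while counting
degrees gives $2A\ge3V-k-2$. Hence $A<4k$, and the lifted contour $P$
is a concatenation of $n<8k$ geodesic {\it sides}, each a lift of an
arc.

The cells carry $mk$ markers. A marker with a node in its interior
contains the first edge of some side, so at least $mk-n$ markers lie
within arcs. Let $\Mk$ consist of the corresponding subpaths of $P$,
{\it oriented as in $P$}, and define $\rho$ and $f$ using this set.

\medskip\noindent{\bf Claim.} {\it If $s$ is a side, an optimal path
$\alpha$ from $s_+$ to $s_-$ contains no member of $\Mk$.}
\medskip

Suppose that $\alpha$ contains $\mu\in\Mk$. By Lemma \ref{additive}
and (H1), $\mu$ lies in the $M$-neighborhood of $s$.

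{\bf Case 1.} The side $s$ is a lift of an arc $t$ of bridges. A ball
of radius $2M$ contains at most $4M+1$ vertices of the geodesic $\mu$,
so some vertex $x$ of $\mu$ is farther than $2M$ from both ends of
$s$. Take a vertex $x'$ of $s$ with $d(x,x')\le M$. These two vertices
of $P$ correspond to a vertex $v$ of a cell and a vertex $v'$ that
divides $t$ into two parts, both longer than $M$.

Let $c$ be the part of the contour between the positions of $x$ and
$x'$. Its label is equal in $U$ to a non-empty word of length at most
$M$ (use a word $aa^{-1}$ if $x=x'$). Draw a new arc with this label
in the outer face, alongside $c$. This creates a bounded face whose
boundary label is trivial in $U$, and preserves the value of the
contour.

A simple path from $v'$ to $v$ in the old graph begins with one of the
two parts of $t$, say $t'$. This path and the new arc form a simple
cycle. So $t'$ has different faces on its two sides, and these must be
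the new face and the outer face. Erase $t'$, keeping its endpoints.
The two faces merge. The value is again preserved, because the label
of the new face is trivial in $U$. We obtain a cactus with value $g$,
the same cells and fewer edges, a contradiction.

{\bf Case 2.} The side $s$ is a lift of an arc in a cell. By $(\ast)$,
the edges of $\mu$ and those of $s$ have the same relator path $p$.

Suppose first that the cells of $\mu$ and $s$ have opposite signs. In
particular, they are distinct. Erase one edge corresponding to $\mu$
and one corresponding to $s$, starting with the one that comes later
in the contour. By \eqref{erase}, the two changes of the value cancel.
We get a cactus with value $g$ and $k-2$ cells, a contradiction.

If the signs agree, then $\mu$ and $s$ run in the same direction along
the geodesic $p$. Identify the vertices of $p$ with consecutive
integers, increasing in this direction. We have $\mu_-\le\mu_+-10M$,
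and $s_+\ge\mu_+-M$ because $\mu_+$ is within $M$ of $s$. So $\mu_-$
is at distance at least $9M$ from the segment of $p$ between $s_+$ and
$\mu_+$. But $\alpha$ has a subpath that goes from $s_+$ to $\mu_+$
through $\mu_-$. This contradicts (H1) and proves the claim.

\medskip
By the claim, $\rho(s_+,s_-)=l(s)$ for every side $s$. Since
$\rho(s_-,s_+)\le\cost(s)$, it follows that $f(s_-,s_+)$ is at least
the number of markers lying within $s$. Summing over the sides and
applying Lemma \ref{additive} repeatedly, we obtain
$$f(1,g)\ge mk-n-15Mn\ge\bigl(200M-8(15M+1)\bigr)k\ge3k.$$
As $f(1,g)\le\rho(g,1)\le|g|$, this proves (a).

It also shows that $\rho(1,g)<|g|$. So an optimal path from $1$ to $g$
contains some $\mu\in\Mk$, and $\mu$ lies within $M$ of $\gamma$ by
(H1). Erasing an edge corresponding to $\mu$ and using \eqref{erase},
we get (b), with $h$ the origin of the relator path of that edge.
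\end{proof}

\begin{proof}[Proof of Proposition \ref{quot}]
By Lemma \ref{count}(a), non-trivial elements of $N$ have length at
least $3$. This gives the injectivity. In particular, the peripheral
subgroups embed in $U/N$, and we may use the same free product $F$ for
$U/N$, with relators $\mathcal R\cup\W$.

Put $J=4M+3L$. For a word $w$ representing $g\in N$, let
$\Phi(w)=\|w\|+(J+1)k(g)$. By Lemma \ref{count}(a),
$\Phi(w)\le(J+2)\|w\|$. So it suffices to prove that
$\Area(w)\le3\kappa\Phi(w)$. We use induction on $\Phi(w)$. If $g=1$,
the isoperimetric inequality of $U$ applies. Let $g\ne1$.

Suppose that a subword $v$ of $w$ is equal in $U$ to a word $v'$ with
$\|v\|>2\|v'\|$. Replacing $v$ by $v'$ lowers $\Phi$ by
$\|v\|-\|v'\|$ and changes the area by at most
$\kappa(\|v\|+\|v'\|)\le3\kappa(\|v\|-\|v'\|)$, as required.

Otherwise the path from $1$ labelled by $w$ is a quasi-geodesic. By
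(H1), it passes within $2M+L$ of the element $h$ from Lemma
\ref{count}(b). Write $w=w_1w_2$ so that $w_1z$ represents $h$ for
some word $z$ with $\|z\|\le2M+L$. The word $w'=w_1zrz^{-1}w_2$
represents $hrh^{-1}g$, and $\|w'\|\le\|w\|+J$. Hence
$\Phi(w')\le\Phi(w)-1$. Since $\Area(w)\le\Area(w')+1$, the induction
is complete.
\end{proof}

\section{Construction of marked words}

\begin{prop}\label{words}
Let $H$ be an infinite peripheral subgroup of $U$, and let $B$ and $Y$
be finite sets of letters of $\A$ representing elements outside $H$.
Suppose that
\begin{equation}\label{B}
H\cap\bigcap_{b\in B}bHb^{-1}=\{1\}.
\end{equation}
Then there is a marked set $\W=\{u_y\,y\,v_y: y\in Y\}$, where $u_y$
and $v_y$ are words in $H$-letters and letters from $B$. Moreover, if
a path labelled by a marker lies in the $M$-neighborhood of a
geodesic, then that geodesic contains an $H$-edge.
\end{prop}

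\begin{proof}
Fix $b_0\in B$. By Lemma \ref{core}(a), the group
$H\cap b_0Hb_0^{-1}$ has finite order $\nu$. Put
$$\ell=6M+\nu+1,\qquad L=2m\ell-1,\qquad \Omega=\Omega_{4L}.$$
Since $H$ is infinite and $\Omega$ is finite and symmetric, we can
choose $H$-letters $a_1,a_2,\dots$ one after another so that
$a_i\notin\Omega$, and $a_i\notin\Omega a_j^{\pm1}\Omega$ for
$i\ne j$. This choice has the following effect.
\begin{enumerate}
\item[$(\dagger)$] Let an edge labelled by $a_i$ belong to a coset $C$
and lie on a cycle of length at most $4L$. Then another edge of the
cycle belongs to $C$. If there is exactly one other such edge, and its
label is $a_j^{\pm1}$, then $j=i$.
\end{enumerate}
Indeed, the paths that remain when the edges belonging to $C$ are
removed from the cycle have their ends in $C$ and bypass $C$. So their
labels represent elements of $\Omega$.

{\it The words.} Split the sequence $a_1,a_2,\dots$ into blocks of
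$\ell$ terms. We turn each block into a marker by inserting a letter
of $B$ between every two consecutive terms. The $H$-edges of a path
labelled by the marker then belong to a sequence of $\ell$ cosets of
$H$. Omitting the first $3M$ and the last $3M$, we are left with
$\nu+1$ {\it middle} cosets. We choose the inserted letters so that
\begin{equation}\label{stab}
\text{only the identity of $U$ stabilizes every middle coset.}
\end{equation}

Let $S_i$ denote the intersection of the stabilizers of the first $i$
middle cosets. Insert $b_0$ between the first two, so that
$|S_2|=\nu$. Suppose that $S_i\ne\{1\}$, where $2\le i\le\nu$, and let
$h$ be the terminus of the $H$-edge giving the $i$-th middle coset.
Then $h^{-1}S_ih$ is a non-trivial subgroup of $H$. By \eqref{B}, it
is not contained in $bHb^{-1}$ for some $b\in B$. Insert this $b$
next. The next coset is then $hbH$, so $S_{i+1}$ is smaller than
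$S_i$. It follows that $S_{\nu+1}=\{1\}$, which is \eqref{stab}. In
all remaining places insert $b_0$.

For each $y\in Y$, take $m$ of these markers, never using a marker
twice. Join them into one word by placing $y$ at the first joint and
$b_0$ at the others. These words form $\W$. They have length $L$ and
the required form, and each $a_i$ occurs at most once in all of $\W$.

{\it The words are geodesic.} Let $p$ be a path with label in $\W$.
Denote its $H$-edges by $e_1,\dots,e_{m\ell}$ and their cosets by
$C_1,\dots,C_{m\ell}$. We first show that these cosets are distinct.
Otherwise choose $i<j$ with $C_i=C_j$ and $j-i$ minimal. The inserted
letters lie outside $H$, so $j>i+1$. Close up the part of $p$ between
$e_i$ and $e_j$ by at most one edge belonging to $C_i$. In the
resulting cycle only $e_{i+1}$ belongs to $C_{i+1}$, contrary to
$(\dagger)$.

Now let $q$ be a geodesic from $p_-$ to $p_+$. By $(\dagger)$ applied
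to $pq^{-1}$, the path $q$ has an edge belonging to each $C_i$. No two
of these $m\ell$ edges have a common vertex, since the cosets are
disjoint. Hence $l(q)\ge2m\ell-1=l(p)$.

{\it The set $\W$ is marked.} Markers have length $2\ell-1\ge10M$.
Suppose that a marker $\mu$ of $p$ lies in the $M$-neighborhood of a
geodesic $p'$. Form a cycle from $\mu$, two connecting paths of length
at most $M$, and a segment of $p'$. Its length is at most
$2L+4M\le4L$. Let $e$ be the edge of $\mu$ belonging to a middle coset
$C$. This edge is at distance at least $6M$ from the ends of $\mu$,
and $C$ has diameter $1$, so the connecting paths do not meet $C$. By
$(\dagger)$, the segment of $p'$ has an edge $e'$ belonging to $C$.
This proves the last assertion of the proposition.

Suppose in addition that the label of $p'$ is in $\W$. Then $e'$ is
the only edge of $p'$ belonging to $C$, and $(\dagger)$ shows that $e$
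and $e'$, read along $p$ and $p'$, carry the same letter $a_i$. This
letter occurs only once in $\W$. Therefore $p'=gp$ and $e'=ge$, where
$g=p'_-p_-^{-1}$, and so $gC=C$. This holds for every middle coset $C$
of $\mu$, with the same $g$. By \eqref{stab}, $g=1$ and $p=p'$.
\end{proof}

\section{Proofs of the main results}

The following known facts are needed only when all peripheral
subgroups are finite. The first is \cite[Corollaries 1.7 and
4.5]{ESBG}, and the second is a special case of \cite[Theorem
2.40]{RHG}.

\begin{lem}\label{elem}
\begin{enumerate}
\item[(a)] An infinite group that is properly hyperbolic relative to
$\Hl$ is hyperbolic relative to $\Hl\cup\{H\}$ for some infinite
elementary subgroup $H$.
\item[(b)] If a group is hyperbolic relative to $\Hl\cup\{H\}$ and $H$
is elementary, then it is hyperbolic relative to $\Hl$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{SQ}]
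Assume first that some peripheral subgroup $H$ is infinite. Take
$K=E_G(G)$ and $B$ from Lemma \ref{core}, and denote images in $G/K$
by bars. By Lemma \ref{core}(c), the group $U=\bar G\ast R$ is
hyperbolic relative to
$\{\bar H_\lambda\}_{\lambda\in\Lambda}\cup\{R\}$. Add $\bar B$ to
$X$. The subgroup $\bar H$ is infinite and disjoint from $\bar B$, and
\eqref{B} holds for $\bar H$ and $\bar B$. Let
$Y\subseteq R\setminus\{1\}$ be a finite generating set of $R$. Let
$Q$ be the quotient of $U$ by the words $u_y\,y\,v_y$ of Proposition
\ref{words}, and let $\psi$ be the composition $G\to\bar G\to Q$.

In $Q$ we have $y=u_y^{-1}v_y^{-1}\in\psi(G)$ for all $y\in Y$, so
$\psi$ is onto. By Proposition \ref{quot}, the groups $R$ and
$\bar H_\lambda$ embed in $Q$, and $Q$ is hyperbolic relative to their
images. In particular, $H_\lambda\cap\ker\psi=H_\lambda\cap K$. The
injectivity on the unit ball also shows that $\psi(H)$ is infinite and
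does not contain $\psi(b)$ for $b\in B$. By Lemma \ref{core}(a), all
peripheral subgroups of $Q$ are proper.

If all $H_\lambda$ are finite, add to the collection the subgroup $H$
from Lemma \ref{elem}(a). It is proper because $G$ is non-elementary.
Apply the case just proved, and then remove the elementary subgroup
$\psi(H)$ from the peripheral collection of $Q$ by Lemma
\ref{elem}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{common}]
By Lemma \ref{elem}(a), we may assume that $G_i$ has an infinite
proper peripheral subgroup $H^{(i)}$ for $i=1,2$. Factoring out
$E_{G_i}(G_i)$ takes finitely many relations. So by Lemma \ref{core}
we may also assume that \eqref{B} holds for $H^{(i)}$ and a finite set
$B_i\subseteq G_i\setminus H^{(i)}$. Choose a finite generating set
$X_i\subseteq G_i\setminus\{1\}$ containing $B_i$, and let
$U=G_1\ast G_2$ and $X=X_1\cup X_2$.

Apply Proposition \ref{words} to the triples $(H^{(1)},B_1,X_2)$ and
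$(H^{(2)},B_2,X_1)$. The words of the first set contain no
$H^{(2)}$-letters, and those of the second contain no
$H^{(1)}$-letters. By the last assertion of that proposition, the
union of the two sets is marked. Let $Q$ be the quotient of $U$ by
this union. As in the previous proof, both $G_1$ and $G_2$ map onto
$Q$, and $Q$ is properly relatively hyperbolic with an infinite
peripheral subgroup. If $Q$ were elementary, this subgroup would have
finite index, and the intersection of its conjugates would be
infinite, contrary to Lemma \ref{core}(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMO} G. Arzhantseva, A. Minasyan, D. Osin, The
SQ-universality and residual properties of relatively hyperbolic
groups, {\it J. Algebra} {\bf 315} (2007), 165--177.

\bibitem{Bav} C. Bavard, Longueur stable des commutateurs, {\it
Enseign. Math.} {\bf 37} (1991), 109--150.

\bibitem{Bow} B. H. Bowditch, Relatively hyperbolic groups, {\it
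Internat. J. Algebra Comput.} {\bf 22} (2012), 1250016.

\bibitem{BH} M. Bridson, A. Haefliger, {\it Metric spaces of
non-positive curvature}, Springer, 1999.

\bibitem{Bro} R. Brooks, Some remarks on bounded cohomology, in: {\it
Riemann surfaces and related topics}, Ann. of Math. Stud. {\bf 97},
Princeton Univ. Press, 1981, 53--63.

\bibitem{DGO} F. Dahmani, V. Guirardel, D. Osin, Hyperbolically
embedded subgroups and rotating families in groups acting on
hyperbolic spaces, {\it Mem. Amer. Math. Soc.} {\bf 245} (2017),
no.~1156.

\bibitem{Del} T. Delzant, Sous-groupes distingu\'es et quotients des
groupes hyperboliques, {\it Duke Math. J.} {\bf 83} (1996), 661--682.

\bibitem{EF} D. B. A. Epstein, K. Fujiwara, The second bounded
cohomology of word-hyperbolic groups, {\it Topology} {\bf 36} (1997),
1275--1289.

\bibitem{Farb} B. Farb, Relatively hyperbolic groups, {\it Geom.
Funct. Anal.} {\bf 8} (1998), 810--840.

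\bibitem{Fuj} K. Fujiwara, The second bounded cohomology of a group
acting on a Gromov-hyperbolic space, {\it Proc. London Math. Soc.}
{\bf 76} (1998), 70--94.

\bibitem{Gro} M. Gromov, Hyperbolic groups, in: {\it Essays in group
theory}, MSRI Publ. {\bf 8}, Springer, 1987, 75--263.

\bibitem{GM} D. Groves, J. F. Manning, Dehn filling in relatively
hyperbolic groups, {\it Israel J. Math.} {\bf 168} (2008), 317--429.

\bibitem{HNN} G. Higman, B. H. Neumann, H. Neumann, Embedding theorems
for groups, {\it J. London Math. Soc.} {\bf 24} (1949), 247--254.

\bibitem{Hull} M. Hull, Small cancellation in acylindrically
hyperbolic groups, {\it Groups Geom. Dyn.} {\bf 10} (2016),
1077--1119.

\bibitem{Ols93} A. Yu. Olshanskii, On residualing homomorphisms and
$G$-subgroups of hyperbolic groups, {\it Internat. J. Algebra Comput.}
{\bf 3} (1993), 365--409.

\bibitem{Ols95} A. Yu. Olshanskii, SQ-universality of hyperbolic
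groups, {\it Sb. Math.} {\bf 186} (1995), 1199--1211.

\bibitem{RHG} D. Osin, Relatively hyperbolic groups: intrinsic
geometry, algebraic properties, and algorithmic problems, {\it Mem.
Amer. Math. Soc.} {\bf 179} (2006), no.~843.

\bibitem{ESBG} D. Osin, Elementary subgroups of relatively hyperbolic
groups and bounded generation, {\it Internat. J. Algebra Comput.}
{\bf 16} (2006), 99--118.

\bibitem{Fill} D. Osin, Peripheral fillings of relatively hyperbolic
groups, {\it Invent. Math.} {\bf 167} (2007), 295--326.

\bibitem{SCT} D. Osin, Small cancellations over relatively hyperbolic
groups and embedding theorems, {\it Ann. of Math.} {\bf 172} (2010),
1--39.

\end{thebibliography}

\end{document}
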